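\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Malliavin differentiability\\ for SDEs with drifts of super-linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

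\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imkeller, dos Reis and Salkeld on the Malliavin differentiability of Stochastic Differential Equations (SDEs) with random coefficients and a one-sided Lipschitz drift. The derivative is read off from a linear SDE in $\bR^d$ with a second Brownian motion, and all the required bounds come from one elementary estimate. The argument uses neither Galerkin approximation nor Ray Absolute Continuity. It also dispenses with the continuity assumption on the gradients of the coefficients, and it allows the exponent $p=2$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

We consider SDEs with random coefficients, a Lipschitz diffusion coefficient, and a drift that is locally Lipschitz and one-sided Lipschitz but may grow arbitrarily fast. Imkeller, dos Reis and Salkeld \cite[Theorem 3.2]{IRS} proved that the solution $X$ lies in $\bD^{1,p}(\cS^p)$ for $p>2$, and that its derivative solves the linearized equation. The purpose of this note is to simplify their proof.

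\emph{Earlier work.} The theorem requires the coefficients to be differentiable in $\omega$ only along the solution. Approximations of the equation move the solution, so they are not suited to this hypothesis. This applies to the truncation of \cite{TZ}, in which \cite{IRS} reports a gap, and to monotonicity-preserving truncations such as that of \cite{JS}. The proof in \cite{IRS} instead studies difference quotients in Cameron--Martin directions and concludes with the characterizations of $\bD^{1,p}$ in \cite{Sug,MPR}. Later, \cite{RW} used the result as an input for McKean--Vlasov equations, and \cite{GZ} treated random coefficients by coupling under Lipschitz-type conditions. We know of no other proof under the hypotheses of \cite{IRS}.

\emph{Malliavin differentiability.} We keep from \cite{IRS} the plan of bounding the difference quotients in $L^2$ and comparing them with a candidate derivative. Two ideas shorten the work.

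The first concerns the candidate. Its construction is the longest step of \cite{IRS} (Theorem 3.21 there), and uses finite-dimensional projections, explicit solutions and a Cauchy estimate in a Hilbert space. We integrate the equation for $D_sX(t)$ in $s$ against an independent Brownian motion $W'$. The result is an ordinary linear SDE in $\bR^d$, and the candidate is the first-chaos kernel of its solution with respect to $W'$. Its Hilbert norm is then controlled by Bessel's inequality. Representing a gradient by means of an independent copy of the noise is a device of Feyel and de La Pradelle \cite{FLP} and of Bouleau and Hirsch \cite{BH}. Here it serves to build the candidate before differentiability is known.

The second concerns the linearization. We expand the shifted coefficients at the \emph{shifted} solution. The Taylor remainder is then bounded in terms of the shift of one fixed random variable, and every random variable is continuous in probability under shifts. No continuity of the gradients is needed.

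\emph{Technical results.} Lemma \ref{lem:gronwall} replaces the separate moment computations in \cite[Theorems 2.2, 2.5, 3.21 and Proposition 3.22]{IRS}, as well as the Gr\"onwall inequality in probability \cite[Proposition 2.6]{IRS}. Lemma \ref{lem:weak} passes from difference quotients to $\bD^{1,p}$. Both lemmas are standard in nature, and we prove them in full. Beyond basic stochastic calculus, we quote only the Cameron--Martin theorem and the classical existence theorem for monotone SDEs.

\medskip
Section \ref{sec:prelim} fixes the setting and proves the estimate. Section \ref{sec:main} states and proves the theorem, and then deduces its variant with more easily checked hypotheses, \cite[Theorem 3.7]{IRS}. Differentiability in the initial condition is not discussed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spaces}

As in \cite{IRS}, the space $(\Omega,\bP)$ is the product of a probability space $(\Omega_0,\bP_0)$, which carries the information at time $0$, with the Wiener space of an $m$-dimensional Brownian motion $W$ on $[0,T]$. The filtration $(\cF_t)$ is the augmented one generated by $\omega_0\in\Omega_0$ and $W$. The Cameron--Martin space is $H$, with $\|h\|_H=\|\dot h\|_2$ and $W(h)=\int_0^T\dot h\cdot dW$. We fix an orthonormal basis $(e_k)$ of $H$. The shift $\omega+h$ acts on the Wiener coordinate only.

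We write $|\cdot|$ for Euclidean norms of vectors and arrays, $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for norms in the time variable, and $\|Y\|_{\infty,t}=\sup_{r\le t}|Y(r)|$. The norm of $L^q(\Omega)$ is $\|\cdot\|_{L^q}$, and $\cS^q$ is the space of continuous adapted $Y$ with $\|Y\|_{\cS^q}=\bE[\|Y\|_\infty^q]^{1/q}<\infty$. Put $K=L^2([0,T];\bR^{d\times m})$. For a square-integrable kernel $\Gamma_s$ and $h\in H$, put $\Gamma[h]=\int_0^T\Gamma_s\dot h(s)\,ds$. Constants $C$ may change from line to line.

\subsection{Malliavin calculus}

Let $E$ be a separable Banach space. A smooth $E$-valued random variable is a finite sum of terms $F=\xi\,\varphi(W(h_1),\dots,W(h_n))\,y$. Here $\xi$ is bounded and $\cF_0$-measurable, $y\in E$, and $\varphi$ is smooth with derivatives of polynomial growth. The derivative of such a term is the random operator
\[
DF[h]=\xi\sum_{i}\partial_i\varphi\big(W(h_1),\dots,W(h_n)\big)\langle h_i,h\rangle_H\,y .
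\]
The space $\bD^{1,p}(E)$ is the closure of the smooth variables for the norm $\bE[\|F\|_E^p+\|DF\|^p_{L(H,E)}]^{1/p}$. We write $\bD^{1,p}$ when $E=\bR$; see \cite{Nua}. An element of $\cS^p$ belongs to $\bD^{1,p}(\cS^p)$ if its path belongs to $\bD^{1,p}(C([0,T];\bR^d))$.

\subsection{Existence and uniqueness}

The equation under study is
\begin{equation}\label{eq:SDE}
X(t)=\theta+\int_0^t b(r,\omega,X(r))\,dr+\int_0^t\sigma(r,\omega,X(r))\,dW(r).
\end{equation}

\begin{assumption}\label{ass:1}
Let $p\ge2$. The maps $b$ and $\sigma$, with values in $\bR^d$ and $\bR^{d\times m}$, are progressively measurable, $\theta$ is $\cF_0$-measurable, and the following hold.
\begin{itemize}
\item The variables $|\theta|$, $\|b(\cdot,0)\|_1$ and $\|\sigma(\cdot,0)\|_2$ belong to $L^p(\Omega)$.
\item There is a constant $L$ such that, for almost every $(r,\omega)$ and all $x,y$,
\begin{equation}\label{eq:mono}
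\langle x-y,b(r,x)-b(r,y)\rangle\le L|x-y|^2,\qquad |\sigma(r,x)-\sigma(r,y)|\le L|x-y|.
\end{equation}
\item For every $n$ and almost every $(r,\omega)$, the map $b(r,\omega,\cdot)$ is Lipschitz on $\{|x|\le n\}$ with constant $L_n(r,\omega)$, where $\|L_n\|_1<\infty$ almost surely.
\end{itemize}
\end{assumption}

This contains \cite[Assumption 2.1]{IRS}, where the $L_n$ are constants. We use the following special case of Krylov's theorem.

\begin{theorem}[{\cite[Theorem 3.1.1]{PR}}]\label{thm:exist}
On any stochastic basis carrying a Brownian motion, let $b,\sigma$ be progressively measurable and continuous in $x$. Suppose that \eqref{eq:mono} holds and that $\int_0^T\sup_{|x|\le n}(|b|+|\sigma|^2)\,dr<\infty$ almost surely for all $n$. Then \eqref{eq:SDE} has a unique continuous adapted solution for each $\cF_0$-measurable $\theta$.
\end{theorem}

\subsection{A Gr\"onwall inequality}

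The first bound below is the usual energy estimate. The second follows by the stopping argument of Lenglart \cite{Len}, which also underlies \cite[Proposition 2.6]{IRS}.

\begin{lemma}\label{lem:gronwall}
Let $dY=\alpha\,dr+\beta\,dW$ be an It\^o process in $\bR^d$, driven by a Brownian motion of any finite dimension. Suppose that
\[
\langle Y,\alpha\rangle\le |Y|\,(\ell|Y|+f),\qquad |\beta|\le \ell|Y|+g,
\]
where $\ell\in L^2([0,T])$ is deterministic and nonnegative, and $f,g\ge0$ are progressively measurable with $R:=\|f\|_1+\|g\|_2<\infty$ almost surely. Then, for $q\ge2$,
\begin{equation}\label{eq:G1}
\|Y\|_{\cS^q}\le C\,\big\||Y(0)|+R\big\|_{L^q}.
\end{equation}
If $Y(0)=0$ and $Y\in\cS^2$, then for every $\eta>0$,
\begin{equation}\label{eq:G2}
\bE\|Y\|_\infty\le C\eta+\|Y\|_{\cS^2}\,\bP[R\ge\eta]^{1/2}.
\end{equation}
The constants depend only on $q$, $T$ and $\|\ell\|_2$.
\end{lemma}

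\begin{proof}
Assume that the right side of \eqref{eq:G1} is finite. The hypotheses survive stopping, so we may assume that $\phi(t):=\bE[\|Y\|_{\infty,t}^q]^{1/q}$ is finite. Put
\[
Q(t)=|Y(0)|+\int_0^t(\ell|Y|+f)\,dr+\Big(\int_0^t|\beta|^2dr\Big)^{1/2}.
\]
It\^o's formula for $|Y|^2$ gives
\[
\|Y\|_{\infty,t}^2\le Q(t)^2+2\|Y\|_{\infty,t}\,Q(t)+2\sup_{u\le t}\Big|\int_0^u\langle Y,\beta\,dW\rangle\Big| .
\]
The last integral has quadratic variation at most $\|Y\|_{\infty,t}^2Q(t)^2$. Take $L^{q/2}$ norms and apply the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. This gives $\phi^2\le\|Q\|_{L^q}^2+C\phi\|Q\|_{L^q}$, hence $\phi\le C\|Q\|_{L^q}$. Since $Q(t)\le|Y(0)|+R+(1+\sqrt T)(\int_0^t\ell^2|Y|^2dr)^{1/2}$, Minkowski's inequality yields
\[
\phi(t)^2\le C\big\||Y(0)|+R\big\|_{L^q}^2+C\int_0^t\ell^2\phi^2\,dr .
\]
Gr\"onwall's lemma proves \eqref{eq:G1}.

For \eqref{eq:G2}, stop $Y$, and switch off $f$ and $g$, when $\int_0^tf\,dr+(\int_0^tg^2dr)^{1/2}$ reaches $\eta$. By \eqref{eq:G1} the stopped process has $\cS^2$ norm at most $C\eta$, and it equals $Y$ on $\{R<\eta\}$. On the complementary event use Cauchy--Schwarz.
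\end{proof}

Under Assumption \ref{ass:1}, equation \eqref{eq:SDE} has a unique solution $X$ by Theorem \ref{thm:exist}. Applying \eqref{eq:G1} with $\ell=L$, $f=|b(\cdot,0)|$ and $g=|\sigma(\cdot,0)|$ shows that $X\in\cS^p$. Hence $\Sigma(r):=\sigma(r,X(r))$ satisfies $\|\Sigma\|_2\in L^p(\Omega)$.

\section{Malliavin differentiability of SDEs with monotone coefficients}\label{sec:main}

\subsection{Main results and their assumptions}

Given $h\in H$, write $F^\eps(\omega)=F(\omega+\eps h)$ for any random object $F$. In particular $b^\eps(r,\omega,x)=b(r,\omega+\eps h,x)$. Define
\[
u_\eps(r)=\frac{b^\eps(r,X(r))-b(r,X(r))}{\eps},\qquad v_\eps(r)=\frac{\sigma^\eps(r,X(r))-\sigma(r,X(r))}{\eps}.
\]
Note that $X$ is not shifted in these quotients.

\begin{assumption}\label{ass:2}
Assumption \ref{ass:1} holds for some $p\ge2$, together with the following.
\begin{enumerate}[({A}1)]
\item For almost every $(r,\omega)$, the maps $b(r,\omega,\cdot)$ and $\sigma(r,\omega,\cdot)$ are differentiable at $X(r,\omega)$. We denote their derivatives at this point by $A(r)$ and $B(r)$.
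\item There are measurable kernels $U(s,r,\omega)\in\bR^{d\times m}$ and $V(s,r,\omega)\in\bR^{(d\times m)\times m}$, vanishing for $s>r$, such that
\[
\int_0^T\|U(\cdot,r)\|_2\,dr\in L^p(\Omega),\qquad\Big(\int_0^T\|V(\cdot,r)\|_2^2\,dr\Big)^{1/2}\in L^p(\Omega).
\]
\item For every $h\in H$, with $U[h](r)=\int_0^rU(s,r)\dot h(s)\,ds$ and $V[h]$ defined likewise,
\[
\bE\big[\|u_\eps-U[h]\|_1^2+\|v_\eps-V[h]\|_2^2\big]\to0\qquad\text{as }\eps\downarrow0 .
\]
\end{enumerate}
\end{assumption}

\begin{theorem}[Malliavin differentiability]\label{thm:main}
Under Assumption \ref{ass:2}, the solution $X$ belongs to $\bD^{1,p}(\cS^p)$, and $U,V$ have versions adapted in $r$. The derivative is a continuous adapted $K$-valued process with $\bE\sup_t\|DX(t)\|_K^p<\infty$. For each $t$ and almost every $(s,\omega)$, we have $D_sX(t)=0$ if $s>t$, while for $s\le t$
\begin{equation}\label{eq:D}
\begin{split}
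D_sX(t)=\sigma(s,X(s))&+\int_s^t\big(U(s,r)+A(r)D_sX(r)\big)\,dr\\
&+\int_s^t\big(V(s,r)+B(r)D_sX(r)\big)\,dW(r).
\end{split}
\end{equation}
Moreover, $\bE\|\eps^{-1}(X^\eps-X)-DX[h]\|_\infty\to0$ for every $h\in H$.
\end{theorem}

\begin{remark}[Comparison of hypotheses]\label{rem:compare}
Theorem \ref{thm:main} contains \cite[Theorem 3.2]{IRS}. Conditions (A2) and (A3) are parts (iii) and (iv) of \cite[Assumption 3.1]{IRS}. The continuity condition (ii) and the restriction $p>2$ are dropped. Part (i) asks for spatial derivatives in all directions. We read it as saying that the derivative in direction $y$ is $\nabla_xb\,y$, and likewise for $\sigma$. For locally Lipschitz maps on $\bR^d$ this is differentiability, so (A1) holds. Example \ref{ex} shows that the theorem would be false if the directional derivatives were not required to be linear in $y$.
\end{remark}

The following conditions, taken from \cite[Assumption 3.6]{IRS}, are easier to check.

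\begin{assumption}\label{ass:3}
Assumption \ref{ass:1} holds for some $p>2$, and (A1) holds. For each $x$, we have $b(\cdot,\cdot,x)\in\bD^{1,p}(L^1([0,T]))$ and $\sigma(\cdot,\cdot,x)\in\bD^{1,p}(L^2([0,T]))$. As in \cite[Lemma 3.27]{IRS}, this is understood to include that the kernels $D_sb(r,0)$ and $D_s\sigma(r,0)$ have the moments in (A2). Finally, the kernels $D_sb(r,\omega,x)$ and $D_s\sigma(r,\omega,x)$ are measurable and $L$-Lipschitz in $x$.
\end{assumption}

\begin{theorem}\label{thm:second}
Under Assumption \ref{ass:3}, the conclusions of Theorem \ref{thm:main} hold with $U(s,r)=(D_sb)(r,X(r))$ and $V(s,r)=(D_s\sigma)(r,X(r))$.
\end{theorem}

\subsection{Results on Wiener space}

We recall three classical properties of shifts; see \cite[Appendix B]{UZ} and \cite[Section 3]{MPR}.

\begin{proposition}\label{prop:shift}
Fix $h\in H$, let $0<\eps\le1$, and let $F$ be a random variable in a separable Banach space.
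\begin{enumerate}[(a)]
\item Shifts preserve null sets and convergence in probability, uniformly in $\eps$. Also $\|F^\eps\|_{L^q}\le C\|F\|_{L^p}$ for $1\le q<p$.
\item As $\eps\to0$, $F^\eps\to F$ in probability. The convergence holds in $L^q$ if $F\in L^p$ and $q<p$.
\item If $\beta$ is progressively measurable and $\|\beta\|_2<\infty$ almost surely, then
\[
\Big(\int_0^t\beta\,dW\Big)^\eps=\int_0^t\beta^\eps\,dW+\eps\int_0^t\beta^\eps\dot h\,dr .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is H\"older's inequality applied to the Cameron--Martin density $\exp(\eps W(h)-\eps^2\|h\|_H^2/2)$. The first claim of (b) is clear when $F$ is continuous in the Wiener path, and (c) is clear for elementary $\beta$. Both extend by approximation in probability, using (a). The second claim of (b) follows because (a) gives uniform integrability.
\end{proof}

The next lemma is one implication of \cite[Theorem 4.1]{MPR}, which builds on \cite{Sug}. We prove it directly by the classical reduction to finite dimensions (compare \cite[Chapter 5]{Bog}).

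\begin{lemma}\label{lem:weak}
Let $F\in L^p(\Omega)$ and $G\in L^p(\Omega;H)$. Suppose that $\eps^{-1}(F^\eps-F)\to\langle G,h\rangle_H$ in $L^1(\Omega)$ as $\eps\downarrow0$, for every $h\in H$. Then $F\in\bD^{1,p}$ and $DF=G$.
\end{lemma}

\begin{proof}
Let $Z=(W(e_1),\dots,W(e_n))$, with law $\gamma_n$, and write $W=\sum_{k\le n}Z_ke_k+W^\perp$. The variables $\omega_0$, $Z$ and $W^\perp$ are independent. Let $\bE_n$ denote integration over $W^\perp$, that is, conditioning on $(\omega_0,Z)$. Write $\bE_nF=f(\omega_0,Z)$ and $\bE_n\langle G,e_k\rangle_H=g_k(\omega_0,Z)$ for $k\le n$.

A shift along $e_k$ translates $Z_k$ and fixes $W^\perp$, so it commutes with $\bE_n$. Hence the difference quotients of $f$ in $z_k$ converge to $g_k$ in $L^1(\bP_0\otimes\gamma_n)$. Along a subsequence they converge in $L^1_{\rm loc}(\bR^n)$ for almost every $\omega_0$, so $\partial_kf=g_k$ in the sense of distributions. Thus $f\in L^p(\Omega_0;W^{1,p}(\gamma_n))$.

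By cut-off and mollification, $C_c^\infty(\bR^n)$ is dense in $W^{1,p}(\gamma_n)$. So $f$ is a limit of finite sums $\sum_i\xi_i(\omega_0)\varphi_i(z)$ with $\xi_i$ bounded and $\varphi_i\in C_c^\infty$. This means that $\bE_nF\in\bD^{1,p}$, with derivative $\sum_{k\le n}\langle\bE_nG,e_k\rangle_He_k$. By martingale convergence, these variables tend in $L^p$ to $F$ and $G$ respectively.
\end{proof}

\subsection{An example}

The following example justifies the reading in Remark \ref{rem:compare}. It is not used in the proofs.

\begin{example}\label{ex}
Take $d=3$, $m=1$, $a=(1,0,0)$ and $\mathbf 1=(1,1,1)$. Let $y$ be the orthogonal projection of $x$ onto $\mathbf 1^\perp$. Set $\psi(x)=|y|^{-2}\sum_iy_i^3$, with $\psi=0$ on the line $\bR\mathbf 1$. Then $\psi$ is Lipschitz and is smooth off this line. On the line it has derivative $\psi(v)$ in each direction $v$, and its three partial derivatives equal $1/3$.

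Let $\theta=0$, $\sigma=\mathbf 1$ and $b(t,x)=a+\psi(x-ta)\mathbf 1$. Conditions (A2) and (A3) hold with $U=V=0$. The map $x\mapsto\nabla_xb(\cdot,x)\in L^2([0,T])$ is even continuous, since $x-ta$ lies on the line for at most one $t$. The solution is $X(t)=ta+W(t)\mathbf 1$, so $D_sX(t)=\mathbf 1$ for $s\le t$. However, \eqref{eq:D} with $A$ the matrix of partial derivatives has the solution $e^{t-s}\mathbf 1$.
\end{example}

\subsection{Proof of the first main result, Theorem \ref{thm:main}}

Assumption \ref{ass:1} and (A1) give
\begin{equation}\label{eq:AB}
\langle y,Ay\rangle\le L|y|^2,\qquad|By|\le L|y|,\qquad\|A\|_1<\infty\ \text{ almost surely}.
\end{equation}
By (A3), $U[h]$ and $V[h]$ are limits in measure of progressively measurable processes. Expanding in the basis $(e_k)$, we may therefore take $U$ and $V$ progressively measurable in $r$.

\subsubsection*{Step 1. The candidate derivative}

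Let $W'$ be an $m$-dimensional Brownian motion on a second Wiener space $(\Omega',\bP')$, with expectation $\bE'$. On $\Omega\times\Omega'$ define the Wiener integral
\[
\widehat U(r)=\int_0^rU(s,r)\,dW'(s)=\sum_kU[e_k](r)\int_0^r\dot e_k\cdot dW',
\]
and define $\widehat V$ likewise. The series converges in measure, so these processes have progressively measurable versions. For fixed $(r,\omega)$ the variable $\widehat U(r)$ is Gaussian, so its $L^p(\bP')$ norm is at most $C\|U(\cdot,r)\|_2$. The same holds for $\widehat V$. By Minkowski's inequality and (A2), $\|\widehat U\|_1$ and $\|\widehat V\|_2$ belong to $L^p(\bP\otimes\bP')$.

By \eqref{eq:AB} and Theorem \ref{thm:exist}, the linear SDE in $\bR^d$
\begin{equation}\label{eq:N}
N(t)=\int_0^t(AN+\widehat U)\,dr+\int_0^t(BN+\widehat V)\,dW+\int_0^t\Sigma\,dW'
\end{equation}
has a solution. Estimate \eqref{eq:G1}, with $\ell=L$, $f=|\widehat U|$ and $g=|\widehat V|+|\Sigma|$, gives $\bE\bE'\|N\|_\infty^p<\infty$.

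Define $M(t)\in K$ by
\[
M(t)[h]=\bE'\big[N(t)\,W'(h)\big],\qquad h\in H .
\]
Bessel's inequality gives $\|M(t)\|_K^2\le\bE'|N(t)|^2$, and the same bound holds for increments. So $M$ is continuous in $t$ by dominated convergence, it is adapted, and
\begin{equation}\label{eq:Mbound}
\bE\sup_t\|M(t)\|_K^p\le\bE\bE'\|N\|_\infty^p<\infty .
\end{equation}
Since $N(t)$ is independent of the increments of $W'$ after time $t$, we have $M_s(t)=0$ for $s>t$.

Multiply \eqref{eq:N} by $W'(h)$ and apply $\bE'$. The processes $A,B,\Sigma$ do not depend on $\omega'$, and the operation sends $\widehat U,\widehat V$ to $U[h],V[h]$. It commutes with the $dr$ integral by Fubini's theorem. It also commutes with the $dW$ integral, and it sends $\int_0^t\Sigma\,dW'$ to $\int_0^t\Sigma\dot h\,dr$. The last two facts are immediate for elementary integrands and extend to square-integrable ones by It\^o's isometry. We obtain
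\begin{equation}\label{eq:Mh}
dM[h]=\big(AM[h]+U[h]+\Sigma\dot h\big)\,dr+\big(BM[h]+V[h]\big)\,dW,\qquad M[h](0)=0 .
\end{equation}
By the ordinary and stochastic Fubini theorems, this is equation \eqref{eq:D} for $M$, integrated against $\dot h(s)\,ds$. Since $h$ is arbitrary, $M$ solves \eqref{eq:D}. It remains to show that $M=DX$.

\subsubsection*{Step 2. The difference quotients are bounded}

Fix $h\in H$ and $0<\eps\le1$, and put
\[
P_\eps=\frac{X^\eps-X}{\eps},\qquad\Delta^b_\eps=\frac{b^\eps(\cdot,X^\eps)-b^\eps(\cdot,X)}{\eps},\qquad\Delta^\sigma_\eps=\frac{\sigma^\eps(\cdot,X^\eps)-\sigma^\eps(\cdot,X)}{\eps}.
\]
Shifting \eqref{eq:SDE} by Proposition \ref{prop:shift}(c) gives
\begin{equation}\label{eq:P}
dP_\eps=\big(\Delta^b_\eps+u_\eps+\Sigma^\eps\dot h\big)\,dr+\big(\Delta^\sigma_\eps+v_\eps\big)\,dW,\qquad P_\eps(0)=0 .
\end{equation}
By \eqref{eq:mono}, we have $\langle P_\eps,\Delta^b_\eps\rangle\le L|P_\eps|^2$ and $|\Delta_\eps^\sigma|\le L|P_\eps|$. Also $\Sigma^\eps=\Sigma+\eps(\Delta^\sigma_\eps+v_\eps)$. So Lemma \ref{lem:gronwall} applies with
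\[
\ell=L(1+|\dot h|),\qquad f=|u_\eps|+(|\Sigma|+|v_\eps|)\,|\dot h|,\qquad g=|v_\eps| .
\]
By (A2) and (A3), $\|f\|_1+\|g\|_2$ is bounded in $L^2(\Omega)$ for small $\eps$. Hence
\begin{equation}\label{eq:Pbound}
\limsup_{\eps\downarrow0}\|P_\eps\|_{\cS^2}<\infty .
\end{equation}

\subsubsection*{Step 3. The difference quotients converge}

We first show that
\begin{equation}\label{eq:lin}
\|\Delta^b_\eps-AP_\eps\|_1\to0\quad\text{and}\quad\|\Delta^\sigma_\eps-BP_\eps\|_2\to0\qquad\text{in probability}.
\end{equation}
For $0<\delta\le1$ define the random variable
\[
\rho_\delta=\int_0^T\sup_{0<|y|\le\delta}\frac{|b(r,X(r)+y)-b(r,X(r))-A(r)y|}{|y|}\,dr .
\]
The integrand is at most $2L_n(r)$ for $n>\|X\|_\infty+1$, and by (A1) it tends to $0$ with $\delta$. So $\rho_\delta\to0$ almost surely.

Use this definition at $\omega+\eps h$, with $y=X(r)-X^\eps(r)=-\eps P_\eps(r)$. On the event $\{\eps\|P_\eps\|_\infty\le\delta\}$ we get
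\[
\|\Delta^b_\eps-AP_\eps\|_1\le\big(\rho_\delta^\eps+\|A^\eps-A\|_1\big)\,\|P_\eps\|_\infty .
\]
By Proposition \ref{prop:shift}(b), the bracket tends to $\rho_\delta$ in probability. Together with \eqref{eq:Pbound} and Chebyshev's inequality, this gives, for all $\kappa,a>0$,
\[
\limsup_{\eps\downarrow0}\bP\big[\|\Delta^b_\eps-AP_\eps\|_1>\kappa\big]\le\frac{C}{a^2}+\bP\Big[\rho_\delta\ge\frac\kappa a\Big].
\]
Letting $\delta\to0$ and then $a\to\infty$ proves the first half of \eqref{eq:lin}. The same argument proves the second half, with the $L^2$ norm in time and the bound $2L$.

Now subtract \eqref{eq:Mh} from \eqref{eq:P}. The difference $Y_\eps=P_\eps-M[h]$ starts at $0$ and satisfies
\[
dY_\eps=(AY_\eps+f_\eps)\,dr+(BY_\eps+g_\eps)\,dW,
\]
where
\begin{align*}
f_\eps&=(\Delta^b_\eps-AP_\eps)+(u_\eps-U[h])+(\Sigma^\eps-\Sigma)\dot h,\\
g_\eps&=(\Delta^\sigma_\eps-BP_\eps)+(v_\eps-V[h]).
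\end{align*}
By \eqref{eq:lin}, (A3) and Proposition \ref{prop:shift}(b), $\|f_\eps\|_1+\|g_\eps\|_2\to0$ in probability. By \eqref{eq:Mbound} and \eqref{eq:Pbound}, $Y_\eps$ is bounded in $\cS^2$ for small $\eps$. In view of \eqref{eq:AB}, estimate \eqref{eq:G2} applies and gives $\limsup_{\eps\downarrow0}\bE\|Y_\eps\|_\infty\le C\eta$ for every $\eta>0$. Thus
\begin{equation}\label{eq:conv}
\bE\big\|P_\eps-M[h]\big\|_\infty\to0 .
\end{equation}

\subsubsection*{Step 4. Conclusion}

By \eqref{eq:Mbound}, \eqref{eq:conv} and Lemma \ref{lem:weak}, the components of each $X(t)$ lie in $\bD^{1,p}$, and $DX(t)=M(t)$.

Let $E=C([0,T];\bR^d)$, and let $\pi_n$ denote linear interpolation at the times $kT/n$. Then $\pi_nX$ is a finite combination of the $X(kT/n)$ with deterministic hat functions. So $\pi_nX\in\bD^{1,p}(E)$, with derivative $h\mapsto(\pi_nM)[h]$. Moreover,
\[
\|\pi_nM-M\|_{L(H,E)}\le\sup_t\|\pi_nM(t)-M(t)\|_K .
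\]
The paths of $X$ and $M$ are continuous, and $\pi_n$ does not increase supremum norms. By dominated convergence, $\pi_nX\to X$ in $L^p(\Omega;E)$ and $\pi_nM\to M$ in $L^p(\Omega;L(H,E))$. Therefore $X\in\bD^{1,p}(\cS^p)$ and $DX=M$. The remaining assertions were proved in Step 1 and in \eqref{eq:conv}. \qed

\subsection{Proof of the second main result, Theorem \ref{thm:second}}

The kernels $U,V$ vanish for $s>r$ because $b,\sigma$ are adapted. Condition (A2) follows from the Lipschitz bound in $x$ and from $X\in\cS^p$. We check (A3) for $b$; for $\sigma$, replace $\|\cdot\|_1$ by $\|\cdot\|_2$.

Every $F\in\bD^{1,p}(E)$ satisfies $F^\eps-F=\int_0^\eps(DF[h])^\lambda\,d\lambda$ almost surely. Indeed, this holds for smooth $F$ and passes to the limit by Proposition \ref{prop:shift}(a). Apply it to $b(\cdot,\cdot,x)$ for rational $x$, and extend to all $x$ by continuity, as in \cite[Lemma 3.28]{IRS}. Setting $x=X(r,\omega)$ gives, almost everywhere,
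\[
u_\eps(r,\omega)=\frac1\eps\int_0^\eps Db[h]\big(r,\omega+\lambda h,X(r,\omega)\big)\,d\lambda .
\]
The integrand differs from $U[h]^\lambda(r)$ by at most $L\|\dot h\|_1\|X^\lambda-X\|_\infty$. Hence
\[
\bE\|u_\eps-U[h]\|_1^2\le C\sup_{0<\lambda\le\eps}\bE\Big[\big\|U[h]^\lambda-U[h]\big\|_1^2+\|X^\lambda-X\|_\infty^2\Big].
\]
Both $\|U[h]\|_1$ and $\|X\|_\infty$ lie in $L^p(\Omega)$ with $p>2$, so the right side tends to $0$ by Proposition \ref{prop:shift}(b). Thus Assumption \ref{ass:2} holds, and Theorem \ref{thm:main} applies. \qed

\end{document}
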